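\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\rdim}{\operatorname{rdim}}
\newcommand{\xdim}{\operatorname{\mathit{x}-dim}}
\newcommand{\NN}{\mathbb{N}}

\begin{document}

\title[Hilbert polynomials by counting]{Hilbert polynomials of non-standard\\
bigraded algebras by counting monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D40, 13H15}
\keywords{bigraded algebra, Hilbert polynomial, mixed multiplicity, Dickson's lemma}

\begin{abstract}
Hoang and Trung proved that the Hilbert function of an algebra with generators
of bidegrees $(1,0),(d_1,1),\ldots,(d_r,1)$ is a polynomial on a translate of
the cone $u\ge v\max_j d_j$, $v\ge0$. We give a short proof which uses only
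Dickson's lemma. It writes the polynomial as a sum of products of two binomial
coefficients, without signs. Their theorems on the degrees and the leading
coefficients follow from this formula.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a field and $R=\bigoplus_{(u,v)\in\NN^2}R_{(u,v)}$ a commutative
bigraded $k$-algebra generated by elements $x_1,\ldots,x_n$ of bidegree $(1,0)$
and $y_1,\ldots,y_r$ of bidegrees $(d_1,1),\ldots,(d_r,1)$, where $d_j\ge0$.
Rees algebras of homogeneous ideals are the main examples. Put
$$H_R(u,v):=\dim_kR_{(u,v)},\qquad d:=\max\{d_1,\ldots,d_r\}.$$

In the standard case $d=0$, van der Waerden [W] showed that $H_R(u,v)$ is a
polynomial for large $u,v$. For arbitrary $d$, Roberts [Ro] obtained a
polynomial on a region $u\ge cv$, $v\ge v_0$, with some constant $c$. The main
theorem of Hoang and Trung [HT, Theorem 1.1] gives the region $u\ge dv+u_0$,
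$v\ge v_0$. Their proof passes to a polynomial ring by a finite free
resolution. The Hilbert function of that ring is an iterated sum, which they
treat by induction on $r$ and identities for power sums. Hilbert polynomials
for such gradings were also constructed by Lavila-Vidal [L, Section 1.5], who
extended the theory of standard multigraded modules. A further approach, which
describes other regions of $\NN^2$ as well, combines resolutions with the
structure theorem for vector partition functions [BL].

The purpose of this note is to prove the theorem of Hoang and Trung by a single
count. We first multiply each $y_j$ by the monomials in the $x_i$ of degree
$d-d_j$. These products all have bidegree $(d,1)$, and together with the $x_i$
they generate every component of $R$ with $u\ge dv$. Thus the differences
between the $d_j$ disappear before any counting is done. It remains to select a
basis of monomials and to count it. No resolution, exact sequence, prime
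filtration, induction on the dimension or summation of polynomials is needed.
The standard case is not assumed; it is proved at the same time.

The ingredients have earlier sources. The coordinates $(u-dv,v)$ are used for
Rees algebras of ideals generated in one degree in [STV]. The regrouping of
factors in Lemma \ref{span} is close to [HT, Lemma 2.2(a)] on diagonal
subalgebras. It is closer still to the truncation of ideals by which Das,
Dubey, Roy and Verma [DDRV] compare two kinds of mixed multiplicities, taking
the Hilbert polynomial of [HT] as known. The choice of a monomial basis goes
back to Macaulay [M]; Nathanson and Ruzsa [NR] combine such a choice with
Dickson's lemma to study sumsets. Our partition of the basis is a Stanley
decomposition, obtained by cutting off exponents as in [HVZ]; see [MS] for the
use of such decompositions with multigraded Hilbert polynomials. Our
contribution is the observation that, if the regrouping is done first, this
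elementary count proves the whole theorem.

Section 1 contains the complete proof. Sections 2 and 3 are applications of the
resulting formula. They recover the results of [HT] on the degrees of the
Hilbert polynomial and on the integrality and sign of its leading coefficients,
without diagonal subalgebras or filter-regular elements.

\section{Existence of the Hilbert polynomial}

We keep the notation of the introduction and prove the following.

\begin{Theorem}[Hoang--Trung]\label{exist}
There are integers $u_0,v_0$ and a polynomial $P_R(u,v)$ such that
$H_R(u,v)=P_R(u,v)$ whenever $u\ge dv+u_0$ and $v\ge v_0$.
\end{Theorem}

Let $z_1,\ldots,z_m$ be a list of the products $x^\alpha y_j$ with
$|\alpha|=d-d_j$, $j=1,\ldots,r$. Each has bidegree $(d,1)$. For
$\gamma=(\alpha,\beta)\in\NN^n\times\NN^m$ put $w^\gamma:=x^\alpha z^\beta$,
and call $(|\alpha|,|\beta|)$ the \emph{type} of $\gamma$.

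\begin{Lemma}\label{span}
For $a,b\ge0$, the space $R_{(a+db,b)}$ is spanned by the elements $w^\gamma$
with $\gamma$ of type $(a,b)$.
\end{Lemma}

\begin{proof}
A product of generators of bidegree $(a+db,b)$ consists of $b$ factors
$y_{j_1},\ldots,y_{j_b}$ and of $a+(d-d_{j_1})+\cdots+(d-d_{j_b})$ factors
$x_i$. Attach $d-d_{j_l}$ of the latter to $y_{j_l}$, for $l=1,\ldots,b$.
\end{proof}

Dickson's lemma says that a subset of $\NN^t$ has only finitely many minimal
elements for the componentwise order. Indeed, from any infinite sequence in
$\NN^t$ one can extract, one coordinate after another, a subsequence which is
non-decreasing in all coordinates.

\begin{proof}[Proof of Theorem \ref{exist}]
Call $\gamma$ \emph{redundant} if $w^\gamma$ lies in the span of the $w^\delta$
with $\delta$ of the same type as $\gamma$ and lexicographically smaller. Let
$B$ be the set of all other $\gamma$. If we delete from a finite spanning list
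each vector in the span of its predecessors, a basis remains. By Lemma
\ref{span}, therefore, $H_R(a+db,b)$ is the number of elements of $B$ of type
$(a,b)$.

If $\gamma$ is redundant, so is $\gamma+\varepsilon$ for all
$\varepsilon\in\NN^{n+m}$: multiply the relation by $w^\varepsilon$. Hence
$\gamma$ is redundant if and only if it is componentwise at least some minimal
redundant vector. By Dickson's lemma, the coordinates of these minimal vectors
are bounded by an integer $N\ge1$. Let $\bar\gamma$ arise from $\gamma$ by
lowering to $N$ all coordinates greater than $N$. Then $\gamma\in B$ if and
only if $\bar\gamma\in B$.

We sort the elements $\gamma$ of $B$ by the value $\sigma=\bar\gamma$, which
runs through the finite set $B\cap\{0,\ldots,N\}^{n+m}$. Let $\sigma$ have type
$(a_\sigma,b_\sigma)$, and let $p_\sigma$ of its first $n$ and $q_\sigma$ of
its last $m$ coordinates be equal to $N$. To obtain a vector $\gamma$ of type
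$(a,b)$ with $\bar\gamma=\sigma$, one distributes $a-a_\sigma$ units among
these $p_\sigma$ coordinates and $b-b_\sigma$ units among these $q_\sigma$
coordinates. For $a>nN$ and $b>mN$ both amounts are positive, so only the set
$\Sigma$ of those $\sigma$ with $p_\sigma,q_\sigma\ge1$ contributes. Putting
$a=u-dv$ and $b=v$ we get
\begin{equation}\label{formula}
H_R(u,v)=\sum_{\sigma\in\Sigma}
\binom{u-dv-a_\sigma+p_\sigma-1}{p_\sigma-1}
\binom{v-b_\sigma+q_\sigma-1}{q_\sigma-1}
\end{equation}
for $u>dv+nN$ and $v>mN$. The right side is a polynomial in $u,v$.
\end{proof}

\section{Degrees of the Hilbert polynomial}

We recall the notation of [HT]. Let $R_{++}$ be the ideal generated by the
products $x_iy_j$, and $\Proj R$ the set of bigraded primes not containing
$R_{++}$. Put $R_v:=\bigoplus_uR_{(u,v)}$, so that $R_0=k[x_1,\ldots,x_n]$.
For $P\in\Proj R$ write $\xi(P):=\dim (R/P)_0$. If $\Proj R\ne\emptyset$, set
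$$\rdim R:=\max_{P\in\Proj R}\dim R/P,\qquad
\xdim R:=\max_{P\in\Proj R}\xi(P).$$
In [HT] the second number is defined as $\dim(R/0:R_{++}^\infty)_0$. This is
the same, because the radical of $0:R_{++}^\infty$ is the intersection of the
minimal members of $\Proj R$.

The next statement comprises [HT, Theorems 2.1 and 2.3].

\begin{Theorem}\label{degree}
If $\Proj R=\emptyset$, then $P_R=0$. Otherwise
$$\deg P_R=\rdim R-2,\qquad \deg_uP_R=\xdim R-1,$$
and $\dim R_v=\xdim R$ for all large $v$.
\end{Theorem}

To prove it we compare $\Sigma$ with $\Proj R$. We use the standard facts that
minimal primes of $R$ are bigraded and that the dimension of a finitely
generated domain over $k$ is its transcendence degree.

\begin{Lemma}\label{compare}
{\rm (a)} For every $\sigma\in\Sigma$ there is $P\in\Proj R$ with
$\xi(P)\ge p_\sigma$ and $\dim R/P\ge p_\sigma+q_\sigma$.

{\rm (b)} Let $P\in\Proj R$, $p=\xi(P)$ and $q=\dim R/P-p$. Then $p,q\ge1$, and
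for all $a,b\ge0$,
$$H_R(a+db,b)\ge\binom{a+p-1}{p-1}\binom{b+q-1}{q-1}.$$
\end{Lemma}

\begin{proof}
(a) Let $F$ be the family of those $x_i$ and $z_l$ whose coordinate in $\sigma$
is $N$. If $\gamma$ is supported on these coordinates, then
$\sigma+\gamma\in B$, hence $\gamma\in B$. So the monomials in $F$ are linearly
independent, that is, $F$ is algebraically independent. The multiplicative set
$k[F]\setminus\{0\}$ does not contain $0$, so it is disjoint from some minimal
prime $P$ of $R$. Then $F$ remains algebraically independent in $R/P$, which
gives both inequalities. Since $F$ contains some $x_i$ and a multiple of some
$y_j$, we have $x_iy_j\notin P$. Thus $P\in\Proj R$.

(b) We work in the domain $D=R/P$, where $x_iy_j\ne0$ for some $i,j$. For
reasons of degree, $x_i$ is transcendental over $k$, and $x_i^{d-d_j}y_j$ is
transcendental over $D_0$. Hence $p,q\ge1$. The fraction field of $D$ is
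generated by $x_1,\ldots,x_n,z_1,\ldots,z_m$, because every $x_i^{d-d_l}y_l$ is
among the $z$'s. So it has a transcendence basis consisting of $p$ of the $x$'s
and $q$ of the $z$'s. The monomials of type $(a,b)$ in these elements are
linearly independent in $D$, hence in $R$, and the right side is their number.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degree}]
If $\Proj R=\emptyset$, then $\Sigma=\emptyset$ by Lemma \ref{compare}(a), so
$P_R=0$. Otherwise consider $Q(a,b):=P_R(a+db,b)$. This substitution preserves
the total degree and the degree in the first variable. Formula \eqref{formula}
and Lemma \ref{compare}(a) give
$$\deg Q\le\rdim R-2,\qquad \deg_aQ\le\xdim R-1.$$
The opposite inequalities follow from Lemma \ref{compare}(b). For the first,
let $a=b\to\infty$; for the second, fix a large $b$ and let $a\to\infty$.

For fixed large $v$, the polynomial $P_R(u,v)$ in $u$ has degree $\deg_uP_R$
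and is the Hilbert polynomial of the finite graded $R_0$-module $R_v$. By
Hilbert's theorem this degree is $\dim R_v-1$.
\end{proof}

\section{Leading coefficients of the Hilbert polynomial}

Assume that $\Proj R\ne\emptyset$ and let $s=\rdim R-2$. The \emph{mixed
multiplicities} $e_i(R)$ are defined by writing the part of degree $s$ of $P_R$
as
$$\sum_{i=0}^s\frac{e_i(R)}{i!\,(s-i)!}u^iv^{s-i}.$$
Let $\rho$ be the largest $i$ with $e_i(R)\ne0$. Let $c_j$ be the number of
$\sigma\in\Sigma$ with $p_\sigma=j+1$ and $q_\sigma=s-j+1$. The following
result contains [HT, Theorem 3.2].

\begin{Theorem}\label{coefficient}
For $i=0,\ldots,s$ we have
$$e_i(R)=\sum_{j=i}^s\binom{s-i}{j-i}(-d)^{j-i}c_j.$$
In particular, all $e_i(R)$ are integers, and $e_\rho(R)=c_\rho>0$. Moreover,
$$\rho+1=\max\{\xi(P)\mid P\in\Proj R,\ \dim R/P=\rdim R\}.$$
\end{Theorem}

\begin{proof}
By Lemma \ref{compare}(a), no summand in \eqref{formula} has degree greater
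than $s$. Hence the part of degree $s$ of $P_R$ is $G(u-dv,v)$, where
$$G(a,b)=\sum_{j=0}^s\frac{c_j}{j!\,(s-j)!}a^jb^{s-j}.$$
Expanding $(u-dv)^j$ gives the formula for $e_i(R)$. It shows that $\rho$ is
the largest $j$ with $c_j\ne0$ and that $e_\rho(R)=c_\rho$.

Lemma \ref{compare}(a), applied to a $\sigma$ counted by $c_\rho$, yields
$P\in\Proj R$ with $\dim R/P=\rdim R$ and $\xi(P)\ge\rho+1$. Conversely, let
$P\in\Proj R$ have $\dim R/P=\rdim R$. In Lemma \ref{compare}(b) put $a=tb$
with an integer $t\ge1$, divide by $b^s$ and let $b\to\infty$. This gives
$G(t,1)\ge t^{p-1}/\big((p-1)!\,(q-1)!\big)$ for all $t\ge1$. As $G(t,1)$ has
degree $\rho$, we get $\xi(P)=p\le\rho+1$.
\end{proof}

If $\dim R/P=\rdim R$ for all minimal members $P$ of $\Proj R$, the last
maximum is $\xdim R$, so $\rho=\deg_uP_R$. This is [HT, Proposition 3.3].

Theorem \ref{coefficient} also explains the negative mixed multiplicities found
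in [HT]: the signs come only from expanding the powers of $u-dv$.

\begin{Example}
Let $R=k[x_1,x_2,y_1,y_2]$ be a polynomial ring with $d_1=0$ and $d_2=1$. Then
$z_1=x_1y_1$, $z_2=x_2y_1$, $z_3=y_2$. The relations among the $x$'s and $z$'s
are generated by $x_1z_2=x_2z_1$, so $B$ corresponds to the monomials not
divisible by $x_1z_2$. Counting separately those without and with the factor
$x_1$, we find
$$H_R(u,v)=\binom{v+2}{2}+(u-v)(v+1)\qquad\text{for } u\ge v\ge0.$$
Here $(c_0,c_1,c_2)=(1,1,0)$, whereas $(e_0(R),e_1(R),e_2(R))=(-1,1,0)$.
\end{Example}

\section*{References}

\noindent [BL] A. Bagheri and K. Lamei, Graded Betti numbers of powers of
ideals, arXiv:1308.0943.\par
\noindent [DDRV] S. Das, S. Dubey, S. Roy and J.K. Verma, Computing epsilon
multiplicities in graded algebras, arXiv:2402.11935.\par
\noindent [HVZ] J. Herzog, M. Vladoiu and X. Zheng, How to compute the Stanley
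depth of a monomial ideal, J. Algebra 322 (2009), 3151--3169.\par
\noindent [HT] N.D. Hoang and N.V. Trung, Hilbert polynomials of non-standard
bigraded algebras, Math. Z. 245 (2003), 309--334; arXiv:math/0211181.\par
\noindent [L] O. Lavila-Vidal, On the diagonals of a Rees algebra, Ph.D.
thesis, Universitat de Barcelona, 1999; arXiv:math/0407041.\par
\noindent [M] F.S. Macaulay, Some properties of enumeration in the theory of
modular systems, Proc. London Math. Soc. 26 (1927), 531--555.\par
\noindent [MS] D. Maclagan and G.G. Smith, Uniform bounds on multigraded
regularity, arXiv:math/0305215.\par
\noindent [NR] M.B. Nathanson and I.Z. Ruzsa, Polynomial growth of sumsets in
abelian semigroups, arXiv:math/0204052.\par
\noindent [Ro] P. Roberts, Multiplicities and Chern classes in local algebra,
Cambridge Tracts in Math. 133, Cambridge University Press, 1998.\par
\noindent [STV] A. Simis, N.V. Trung and G. Valla, The diagonal subalgebra of a
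blow-up algebra, J. Pure Appl. Algebra 125 (1998), 305--328.\par
\noindent [W] B.L. van der Waerden, On Hilbert's function, series of
composition of ideals and a generalization of the theorem of B\'ezout, Proc.
Kon. Nederl. Akad. Wetensch. Amsterdam 31 (1928), 749--770.

\end{document}
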